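\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mC}{\mathcal C}
\newcommand{\mH}{\mathcal H}
\newcommand{\cH}{\overline{\mathcal H}}
\newcommand{\lH}{H^{\ell^1}}
\newcommand{\mh}[1]{\|#1\|_{\mathrm{mh}}}

\title[Measure homology of Polish spaces]{The Isometry between Singular Homology and Measure Homology for Polish Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"oh proved that the canonical map from real singular homology to measure homology is isometric for CW-complexes. We prove this for all Polish spaces with countable fundamental group, without any local hypothesis, and also for two classes of uncountable fundamental groups. For such spaces, if path-connected, the completed chain complexes have isometrically isomorphic homology. We characterise the spaces for which this last statement holds after attaching a circle, and we prove a mapping theorem for the measure homology of arbitrary Polish spaces. Examples show that neither separability nor completeness can be dropped, and that the canonical map can be bijective without being isometric.
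\end{abstract}
\maketitle

\section{Introduction}

Measure homology $\mH_*(X)$ arises from real singular homology $H_*(X)$ when finite sums of simplices are replaced by compactly supported signed measures on the space of simplices. Thurston \cite{thurston} introduced it as a tool for computing simplicial volume. This use rests on a theorem of L\"oh \cite{loeh}: for a connected CW-complex~$X$, the canonical map
\[ \iota_X\colon H_*(X)\longrightarrow \mH_*(X), \]
which is bijective by work of Zastrow and Hansen \cite{zastrow,hansen}, is isometric. Bowen \cite{bowen} gave another argument for smooth manifolds, and Frigerio and Pagliantini \cite{fp} treated certain pairs of spaces.

Beyond CW-complexes, $\iota_X$ need be neither surjective \cite{zastrow} nor injective \cite{pz}. The work closest to ours is that of Kuessner, Przewocki and Zastrow \cite{kpz}. Their first main theorem states that the kernel of~$\iota_X$ consists of classes of seminorm zero if $X$ is a second countable $T_1$-space with countable fundamental group and a contractible generalised universal covering.

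We show that the isometry needs no cell structure, no covering space and no assumption on higher homotopy groups. Moreover, the isomorphism reappears once both chain complexes are completed. The completions give $\ell^1$-homology $\lH_*(X)$ and \emph{completed measure homology} $\cH_*(X)$, whose chains are all finite signed Borel measures on the spaces of simplices.

\begin{thm}\label{main}
Let $X$ be a path-connected Polish space. Suppose that $\pi_1(X)$ is countable or, more generally, that it is thin or has an amenable normal subgroup of countable index. Then the canonical map
\[ \bar\iota_X\colon \lH_*(X)\longrightarrow\cH_*(X) \]
is an isometric isomorphism, and $\iota_X$ is isometric. More precisely, the comparison map from singular homology to $\ell^1$-homology factors naturally into two isometric maps
\[ H_*(X)\xrightarrow{\ \iota_X\ }\mH_*(X)\xrightarrow{\ \rho_X\ }\lH_*(X). \]
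\end{thm}

Here \emph{Polish} means separable and completely metrisable, so all compact metric spaces qualify. A linear map is \emph{isometric} if it preserves the seminorms; it need not be injective. The remaining term is defined as follows.

\begin{defi}
The fundamental group of a pointed Polish space is \emph{thin} if the loop space contains no Cantor set of pairwise non-homotopic loops.
\end{defi}

Every fundamental group of cardinality less than $2^{\aleph_0}$ is thin. Thinness is exactly the condition under which the isomorphism survives the addition of a circle:

\begin{thm}\label{converse}
Let $X$ be a path-connected Polish space, and let $X^\circ$ be obtained by joining $X$ to a disjoint circle by an arc. The following are equivalent:
\begin{enumerate}
\item $\pi_1(X)$ is thin;
\item $\bar\iota_{X^\circ}$ is an isometric isomorphism;
\item $\bar\iota_{X^\circ}$ is surjective in degree~$2$.
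\end{enumerate}
\end{thm}

For fundamental groups of any size there is an analogue of Gromov's mapping theorem:

\begin{thm}\label{mapping}
Let $f\colon X\to Y$ be a continuous map of path-connected Polish spaces that induces an isomorphism in bounded cohomology; for example, let $\pi_1(f)$ be surjective with amenable kernel. Then $\cH_*(f)$ is an isomorphism, and there are constants $C_k$ with
\[ \mh{f_*\alpha}\le\mh\alpha\le C_k\cdot\mh{f_*\alpha}\qquad\text{for all }\alpha\in\mH_k(X). \]
\end{thm}

We do not know whether $C_k=1$ is always possible for amenable kernels.

One might hope to strengthen Theorem~\ref{main} in three ways: by proving that $\iota_X$ itself is bijective, by allowing all metrisable spaces, or by proving that $\iota_X$ is isometric whenever it is bijective. All three statements are false. Let $\Sigma$ be the closed oriented surface of genus~$2$, whose simplicial volume is~$4$.

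\begin{thm}\label{examples}\leavevmode
\begin{enumerate}
\item Every finite connected CW-complex embeds by a weak equivalence into a compact metrisable space $X$ such that $\rho_X$ is surjective and $\ker\iota_X$ is the whole kernel of $H_*(X)\to\lH_*(X)$.
\item There is a weak equivalence $\Sigma\hookrightarrow X$ such that $\iota_X[\Sigma]=0$, although $\|[\Sigma]\|_1=4$ in $H_2(X)$. One can choose $X$ separable and metrisable, and one can also choose it completely metrisable.
\item There is a path-connected, locally compact Polish space $X$ such that $\iota_X$ is bijective in all degrees, the $\ell^1$-seminorm on $H_2(X)\cong\R$ is a norm, and the seminorm on $\mH_2(X)$ is zero.
\end{enumerate}
\end{thm}

The main idea is to replace local topology by measurable selection. In an acyclic Banach complex, cycles have fillings of controlled norm; this is the uniform boundary condition of Matsumoto and Morita \cite{mm}. An $\ell^1$-chain is described by countably many parameters, so such fillings can be chosen measurably and then integrated. Applied to mapping cones, this transfers isomorphisms from $\ell^1$-homology to completed measure homology. It allows us to move every measure cycle into a countable subcomplex, on which all measures are $\ell^1$-chains.

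Section~\ref{defsec} fixes notation and recalls the results that we use. Section~\ref{transfersec} contains the transfer argument and the proof of Theorem~\ref{mapping}. Theorems~\ref{main}, \ref{converse} and~\ref{examples} are proved in Sections~\ref{proofsec}, \ref{conversesec} and~\ref{examplesec}, respectively. Section~\ref{applsec} collects some consequences, and one measurability statement is postponed to the Appendix.

\section{Measure homology and its completion}\label{defsec}

All homology has real coefficients unless others are indicated. The homology of a normed chain complex carries the seminorm given by the infimum of the norms of representing cycles.

\subsection{Analytic sets}

A subset of a Polish space is \emph{analytic} if it is a continuous image of a Polish space. A set or map is \emph{universally measurable} if it is measurable for the completion of every finite Borel measure. Compositions of universally measurable maps are universally measurable. We use the following facts \cite[14.4, 21.10, 18.1]{kechris}.
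\begin{itemize}
\item Borel sets are analytic. Analytic sets are stable under countable unions, intersections and products, and under Borel images and preimages.
\item Analytic sets are universally measurable.
\item \emph{Selection} (Jankov--von Neumann): if $R\subset T\times T'$ is analytic, there is a universally measurable map $s$, defined on the projection of $R$ to~$T$, with $(t,s(t))\in R$ for all~$t$.
\end{itemize}

\subsection{The chain complexes}

For an analytic set $T$, let $M(T)$ be the Banach space of finite signed Borel measures with the total variation norm. We identify $\ell^1(T)$ with the subspace of atomic measures.

\begin{defi}
For a simplicial set $K$, let $\ell^1_*(K)$ be the complex of the spaces $\ell^1(K_k)$, with $\partial=\sum_i(-1)^i(d_i)_*$. We call $K$ \emph{analytic} if each $K_k$ is an analytic set and the face maps $d_i$ are Borel. In this case the same formula defines a complex $M_*(K)$ with $M_k(K)=M(K_k)$.
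\end{defi}

If $K'\subset K$ is an analytic simplicial subset, then $M_*(K')$ is the subcomplex of measures concentrated on~$K'$.

Let $X$ be Polish. With the compact-open topology, the singular set $S(X)$ is Polish in every degree. We put
\[ \lH_*(X):=H_*\bigl(\ell^1_*(S(X))\bigr),\qquad \cH_*(X):=H_*\bigl(M_*(S(X))\bigr), \]
and $\bar\iota_X$ is induced by the inclusion. For any metrisable $X$, the finite signed Borel measures concentrated on compact sets of simplices form a complex $\mC_*(X)$. Its homology is $\mH_*(X)$, with seminorm $\mh{\,\cdot\,}$, and $\iota_X$ is induced by $\sigma\mapsto\delta_\sigma$.

\begin{lem}\label{dense}
For a Polish space $X$, the maps $H_*(X)\to\lH_*(X)$ and $\mH_*(X)\to\cH_*(X)$ are isometric.
\end{lem}
\begin{proof}
Finite Borel measures on Polish spaces are tight, so both maps are induced by inclusions of dense subcomplexes. Such inclusions are isometric on homology (see \cite{loehl1}): since $\partial$ is bounded, the infimum of $\|z+\partial b\|$ does not change when $b$ is restricted to a dense subspace.
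\end{proof}

The first of these two maps is isometric for every space, by the same argument.

\subsection{The classical mapping theorem}

A map of path-connected spaces that is surjective on $\pi_1$ with amenable kernel induces an isometric isomorphism in bounded cohomology. This is due to Gromov \cite{gromov}; for proofs valid for arbitrary spaces see \cite{ivanov,fm}. L\"oh's translation principle \cite[Theorem~1.1]{loehl1} says that a morphism of Banach complexes induces an (isometric) isomorphism in homology if its dual does so in cohomology. Finally, for a Kan complex $K$, the map $K\to S(|K|)$ is a simplicial homotopy equivalence. Together these facts give:

\begin{thm}\label{gromov}
Let $K\to L$ be a map of connected Kan complexes that is surjective on $\pi_1$ with amenable kernel. Then $\ell^1_*(K)\to\ell^1_*(L)$ induces an isometric isomorphism in homology.
\end{thm}

\section{From \texorpdfstring{$\ell^1$}{l1}-chains to measures}\label{transfersec}

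The aim of this section is the following transfer principle.

\begin{prop}\label{transfer}
Let $f\colon K\to L$ be a map of non-empty analytic simplicial sets that is Borel in every degree. If $\ell^1_*(f)$ induces an isomorphism in homology, then so does $M_*(f)$.
\end{prop}

\subsection{Measurable families of chains}

Put $T_k:=L_k\sqcup K_{k-1}$, where $K_{-1}=\emptyset$. The mapping cone of $M_*(f)$ consists of the spaces $M(T_k)$, with $\partial(\mu,\nu)=(\partial\mu+f_*\nu,-\partial\nu)$. The mapping cone of $\ell^1_*(f)$ is the subcomplex of the spaces $\ell^1(T_k)$. The operator $\partial$ is a finite signed sum of push-forwards along Borel maps defined on Borel subsets of~$T_k$.

The spaces $\ell^1(T_k)$ are usually not separable, so we parametrise them.

\begin{defi}
A \emph{code} is an element $u=((a_i),(t_i))$ of the analytic set $D_k:=\ell^1(\N)\times T_k^{\N}$. It represents $[u]:=\sum_i a_i\delta_{t_i}\in\ell^1(T_k)$. A family $(x_t)_{t\in T}$ in $\ell^1(T_k)$, indexed by an analytic set, is \emph{measurable} if $x_t=[u(t)]$ for some universally measurable map $u\colon T\to D_k$.
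\end{defi}

Linear combinations and $\partial$ are realised by Borel maps on codes: one interleaves sequences, or replaces each term by the finitely many terms of its boundary. The function
\[ u\longmapsto\|[u]\|=\lim_{n\to\infty}\Bigl\|\sum_{i\le n}a_i\delta_{t_i}\Bigr\| \]
is Borel, because the norm of a finite sum is a continuous function of the $a_i$ once we know which of the $t_i$ coincide.

Let $(x_t)_{t\in T}$ be a measurable family of uniformly bounded norm. For a Borel set~$B$, the function $t\mapsto x_t(B)=\sum_i a_i(t)1_B(t_i(t))$ is bounded and universally measurable. By dominated convergence,
\[ (h\mu)(B):=\int x_t(B)\,d\mu(t) \]
defines a linear map $h\colon M(T)\to M(T_k)$ with $h\delta_t=x_t$. We write $h\mu=\int x_t\,d\mu(t)$. For $T=T_j$, the description of $\partial$ by push-forwards and the transformation formula give
\begin{equation}\label{integrate}
\partial h\mu=\int\partial h\delta_t\,d\mu(t),\qquad h\partial\nu=\int h\partial\delta_t\,d\nu(t)
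\end{equation}
for $\mu\in M(T_j)$ and $\nu\in M(T_{j+1})$.

\subsection{Selecting and integrating fillings}

\begin{proof}[Proof of Proposition~\ref{transfer}]
The Banach complex $\ell^1(T_*)$ is acyclic. By the open mapping theorem there are constants $c_k$ such that every cycle $z\in\ell^1(T_k)$ bounds a chain of norm at most $c_k\|z\|$. The set
\[ \bigl\{(u,v)\in D_k\times D_{k+1}\bigm| \|\partial[v]-[u]\|=0,\ \|[v]\|\le c_k\|[u]\|\bigr\} \]
is relatively Borel, hence analytic, and it projects onto the set of all codes of cycles. Let $s_k$ be a universally measurable selection for it.

We construct operators $h_k\colon M(T_k)\to M(T_{k+1})$, each given by a bounded measurable family, such that $\partial h_k+h_{k-1}\partial=\mathrm{id}$. In negative degrees they are zero. Given $h_{k-1}$, put
\[ z_t:=\delta_t-h_{k-1}\partial\delta_t\qquad(t\in T_k). \]
This is a bounded measurable family in $\ell^1(T_k)$, say $z_t=[u(t)]$. By the induction hypothesis, $\partial z_t=h_{k-2}\partial\partial\delta_t=0$. Hence $x_t:=[s_k(u(t))]$ is a bounded measurable family with $\partial x_t=z_t$. The associated operator $h_k$ satisfies
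\[ \partial h_k\delta_t+h_{k-1}\partial\delta_t=\delta_t \]
for every $t$. Integrating with the help of \eqref{integrate} gives the same identity for every measure. Thus the mapping cone of $M_*(f)$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mapping}]
By the translation principle, $\lH_*(f)$ is an isomorphism. By Proposition~\ref{transfer}, so is $\cH_*(f)$. Let $Z_k(X)$ be the Banach space of cycles in $M_k(S(X))$. The operator
\[ Z_k(X)\oplus M_{k+1}(S(Y))\longrightarrow Z_k(Y),\qquad (z,b)\longmapsto f_*z+\partial b \]
is surjective, hence open. Therefore the inverse of $\cH_k(f)$ is bounded. As $f_*$ does not increase norms, Lemma~\ref{dense} gives both inequalities.
\end{proof}

\section{Proving the isometric isomorphism}\label{proofsec}

Let $X$ be as in Theorem~\ref{main}. Fix $x_0\in X$, let $G:=\pi_1(X,x_0)$, and let $\Lambda\subset S_1(X)$ be the Polish space of loops at~$x_0$. Homotopy of loops is an analytic equivalence relation, since it is a continuous image of the Polish space of based homotopies. (The use of this observation to study the size of $\pi_1$ goes back to Shelah \cite{shelah}.) We need two preliminary statements.

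\begin{lem}\label{thin}
The fundamental group of a pointed Polish space is thin if and only if every finite Borel measure on its loop space is concentrated on countably many homotopy classes.
\end{lem}
\begin{proof}
A non-atomic probability measure on a Cantor set of pairwise non-homotopic loops vanishes on every homotopy class. This proves one implication.

Conversely, suppose that a finite positive measure is not concentrated on countably many classes. After removing the classes of positive measure and normalising, we obtain a probability measure $\nu$ that vanishes on every class. By Fubini's theorem, the homotopy relation is null for $\nu\otimes\nu$. As $\nu$ is non-atomic, a Borel isomorphism identifies it with Lebesgue measure on $[0,1]$ \cite[17.41]{kechris}. Mycielski \cite{mycielski} proved that for every null set $E\subset[0,1]^2$ there is a non-empty perfect set $P$ with $(x,y)\notin E$ for all distinct $x,y\in P$. We obtain an uncountable Borel set of pairwise non-homotopic loops, and such a set contains a Cantor set.
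\end{proof}

\begin{lem}\label{radical}
Suppose that $G$ has an amenable normal subgroup of countable index, and let $R$ be its largest amenable normal subgroup. Then the loops representing any given coset of $R$ form an analytic subset of~$\Lambda$.
\end{lem}

Lemma~\ref{radical} is proved in the Appendix. Put $N:=1$ if $G$ is thin and $N:=R$ otherwise. Let $Q:=G/N$, and let $q\colon\Lambda\to Q$ be the natural map. In either case $N$ is amenable and:
\begin{itemize}
\item[$(*)$] The fibres of $q$ are analytic, and every finite Borel measure on $\Lambda$ is concentrated on countably many of them.
\end{itemize}

\subsection{First step -- the seminorms}\label{firststep}

By selection, choose paths $p_x$ from $x_0$ to $x$ that depend universally measurably on $x\in X$, with $p_{x_0}$ constant. For a path~$\gamma$, let
\[ \gamma^\flat:=p_{\gamma(0)}*\gamma*\overline{p_{\gamma(1)}}\in\Lambda. \]
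Write $\sigma_{ij}$ for the edges of a singular simplex $\sigma$, and $BQ$ for the nerve of~$Q$. Then
\[ c\colon S(X)\longrightarrow BQ,\qquad c(\sigma):=\bigl(q(\sigma_{01}^\flat),\dots,q(\sigma_{k-1,k}^\flat)\bigr) \]
is a simplicial map that induces the projection $G\to Q$.

Let $\mu\in M_k(S(X))$. Apply $(*)$ to the images of $|\mu|$ under the universally measurable maps $\sigma\mapsto\sigma_{i-1,i}^\flat$. This gives a countable subgroup $Q_\mu\subset Q$ such that $\mu$ is concentrated on $c^{-1}(Q_\mu^k)$. The fibres of $c$ are universally measurable, so $c^{-1}(E)$ is $|\mu|$-measurable for every subset $E\subset Q^k$. Consequently,
\[ (c_*\mu)(E):=\mu\bigl(c^{-1}(E)\bigr) \]
defines an element $c_*\mu\in\ell^1(Q^k)$. The map $c_*$ is linear, does not increase norms, and commutes with the face maps. By Theorem~\ref{gromov}, the composition
\[ \ell^1_*(S(X))\hookrightarrow M_*(S(X))\xrightarrow{\ c_*\ }\ell^1_*(BQ) \]
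induces an isometric isomorphism in homology. Neither factor increases norms, so $\bar\iota_X$ is injective and isometric.

\subsection{Second step -- surjectivity}\label{secondstep}

Let $K\subset S(X)$ consist of the simplices all of whose vertices lie at~$x_0$; such simplices are also used in \cite{bowen,kpz}. This is a Kan complex with fundamental group $G$, and it is closed in $S(X)$ in every degree. By Theorem~\ref{gromov} and Proposition~\ref{transfer}, the inclusion induces isomorphisms
\begin{equation}\label{reduced}
H_*(\ell^1_*(K))\cong\lH_*(X),\qquad H_*(M_*(K))\cong\cH_*(X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Represent a given class in $\cH_k(X)$ by a cycle $\mu\in M_k(K)$. Let $K'\subset K$ consist of the simplices all of whose edges lie in $q^{-1}(Q_\mu)$. It is analytic by $(*)$, and $\mu\in M_k(K')$. Since $Q_\mu$ is a subgroup, $K'$ is a Kan complex whose fundamental group is the preimage of $Q_\mu$ in~$G$.

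Next we construct a countable subcomplex $K''\subset K'$. Start with the subcomplex generated by one edge over each element of~$Q_\mu$. Add a filler from $K'$ for each horn, and for each edge that is null-homotopic in $X$ add a $2$-simplex exhibiting a null-homotopy. Repeat this countably many times and take the union. The result $K''$ is a countable Kan complex. Every element of $\pi_1(K'')$ is represented by an edge, so $\pi_1(K'')$ embeds into~$G$. It also maps onto~$Q_\mu$.

Thus both maps $K''\to BQ_\mu$ and $K'\to BQ_\mu$ are surjective on $\pi_1$, with kernels contained in the amenable group~$N$. By Theorem~\ref{gromov}, the inclusion $\ell^1_*(K'')\subset\ell^1_*(K')$ is an isomorphism on homology. By Proposition~\ref{transfer}, $\mu$ is homologous to a cycle in $M_k(K'')=\ell^1_k(K'')$. Hence $\bar\iota_X$ is surjective, and by the first step it is an isometric isomorphism.

Define $\rho_X$ as the composition of $\mH_*(X)\to\cH_*(X)$ with $\bar\iota_X^{-1}$. It is natural, and $\rho_X\circ\iota_X$ is the comparison map. By Lemma~\ref{dense}, both $\rho_X$ and $\rho_X\circ\iota_X$ are isometric. Hence so is~$\iota_X$.
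\end{proof}

\section{The converse}\label{conversesec}

To prove Theorem~\ref{converse}, we average a Cantor set of Mitsumatsu's $\ell^1$-cycles \cite{mitsumatsu} and detect the result by counting quasimorphisms in the manner of Brooks~\cite{brooks}.

Let $X$ be any path-connected Polish space, with $x_0$, $G$ and $\Lambda$ as before, and attach the arc at~$x_0$. Let $\Lambda^\circ$ be the loop space of $X^\circ$, and let $t\in\Lambda^\circ$ run once around the new circle. Then $\pi_1(X^\circ)=G*\langle t\rangle$. By selection there is a universally measurable map
\[ w\colon\Lambda^\circ\longrightarrow\bigsqcup_{r\ge1}(\Lambda\times\Z)^r,\qquad \gamma\longmapsto(\gamma_1,n_1,\dots,\gamma_r,n_r), \]
such that $\gamma\simeq\gamma_1*t^{n_1}*\dots*\gamma_r*t^{n_r}$.

\begin{proof}[Proof of Theorem~\ref{converse}]
Assume (1). Applying Lemma~\ref{thin} to the coordinates of~$w$ shows that every finite measure on $\Lambda^\circ$ is concentrated on countably many homotopy classes. So $\pi_1(X^\circ)$ is thin, and Theorem~\ref{main} gives~(2). Clearly (2) implies~(3).

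Now assume (3), and suppose that $C\subset\Lambda$ is a Cantor set of pairwise non-homotopic loops. Let $\lambda$ be a non-atomic probability measure on~$C$, and let $K^\circ\subset S(X^\circ)$ be the complex of simplices with all vertices at~$x_0$.

\emph{The cycle.} For $a,b\in\Lambda^\circ$, let $[a|b]$ be the composition of $a*b$ with the affine map $\Delta^2\to[0,1]$ that sends the vertices to $0,\frac12,1$. Then $\partial[a|b]=a+b-a*b$. Put $a_0:=a$, $a_{j+1}:=a_j*a_j$ and
\[ F(a):=\sum_{j\ge0}2^{-j-1}[a_j|a_j],\qquad z(\gamma):=[\gamma|t]-F(\gamma)-F(t)+F(\gamma*t). \]
We have $\partial F(a)=a$, so $z(\gamma)$ is an $\ell^1$-cycle. Its simplices depend continuously on~$\gamma$, and therefore $\mu:=\int_C z(\gamma)\,d\lambda(\gamma)$ is a cycle in $M_2(K^\circ)$. The isomorphisms \eqref{reduced} need no hypothesis on the fundamental group. Hence (3) gives
\[ \mu=z+\partial\nu\qquad\text{with }z\in\ell^1_2(K^\circ),\ \nu\in M_3(K^\circ). \]

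\emph{The cocycle.} We write elements of $G*\langle t\rangle$ as reduced words, whose letters are non-trivial elements of the two factors. Only countably many letters occur in the edges of the simplices of~$z$. Remove from $C$ the countably many loops that represent such a letter, the inverse of such a letter, or~$1$. Call the remaining set $C'$, and let $P\subset G$ be its image.

Let $n(g)$ be the number of occurrences in $g$ of a letter from $P$ that is immediately preceded and followed by positive powers of~$t$. Put $\varphi(g):=n(g)-n(g^{-1})$. Cutting a reduced word in two changes the total value of $\varphi$ by at most~$4$. For any $g,h$ there are reduced decompositions $g=uxv$, $h=v^{-1}yu'$ and $gh=uy'u'$ in which $x,y,y'$ have at most one letter each. Since $\varphi(v^{-1})=-\varphi(v)$, the expression $\varphi(g)+\varphi(h)-\varphi(gh)$ is uniformly bounded.

Regard $\varphi$ as a function on $\Lambda^\circ$. It is universally measurable. Indeed, in terms of $w(\gamma)$, its value is determined by the $n_i$ and by which of the finitely many products $\gamma_{i_1}\cdots\gamma_{i_s}$ with $i_1<\dots<i_s$ are trivial, lie in~$P$, or lie in~$P^{-1}$. These are analytic conditions. Thus
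\[ f(\sigma):=\varphi(d_0\sigma)-\varphi(d_1\sigma)+\varphi(d_2\sigma) \]
is a bounded, universally measurable $2$-cocycle on~$K^\circ$.

\emph{The contradiction.} We have $\langle f,\partial\nu\rangle=0$ because $f$ is a cocycle, and $\langle f,z\rangle=0$ by the choice of~$P$. Hence $\langle f,\mu\rangle=0$. On the other hand, telescoping gives $\langle f,F(a)\rangle=\varphi(a)-\bar\varphi(a)$, where $\bar\varphi(a):=\lim_j2^{-j}\varphi(a_j)$. For $\gamma\in C'$ and $m\ge1$ we have $\varphi(\gamma^m)=\varphi(t^m)=0$ and $\varphi((\gamma t)^m)=m-1$. Therefore
\[ \langle f,z(\gamma)\rangle=\bar\varphi(\gamma)+\bar\varphi(t)-\bar\varphi(\gamma*t)=-1. \]
As $\lambda(C')=1$, we get $\langle f,\mu\rangle=-1$.
\end{proof}

\section{The limits of the isometry}\label{examplesec}

We now prove Theorem~\ref{examples}. Measure homology is homotopy invariant, and it has a Mayer--Vietoris sequence for open covers $\{U_1,U_2\}$ of metrisable spaces \cite{zastrow,hansen}. (A compact set of simplices is equicontinuous, so finitely many barycentric subdivisions move a measure chain into $\mC_*(U_1)+\mC_*(U_2)$.)

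We also use the \emph{gluing theorem} \cite[Corollary~4K.2]{hatcher}: a map of spaces that respects given open covers by two sets is a weak equivalence if it is one on both sets and on their intersection. In particular, if $U_1\cap U_2\hookrightarrow U_1$ is a weak equivalence, then so is $U_2\hookrightarrow U_1\cup U_2$.

\subsection{Warsaw cones}

For a point, the following construction gives the Warsaw circle, whose measure homology was computed by Przewocki \cite{przewocki}. Spreading an $\ell^1$-chain along an infinite cylinder is the device behind L\"oh's finiteness criterion for simplicial volume \cite{loehl1}.

\begin{proof}[Proof of Theorem~\ref{examples}(1)]
Let $Y$ be a finite connected CW-complex, and let $CY:=(Y\times[0,\infty])/(Y\times\{\infty\})$. Embed $T:=Y\times[0,\infty)$ into $CY\times[-1,1]$ by $(y,s)\mapsto([y,s],\sin\sqrt s)$. The closure of $T$ is $T\cup J$, where $J$ is the segment over the cone point. Let $X$ be obtained from $T\cup J$ by attaching an arc from a point of $Y=Y\times\{0\}$ to a point of~$J$. Then $X$ is compact and metrisable.

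As for the topologist's sine curve, no path in $T\cup J$ joins $T$ to~$J$. So removing the midpoint of the arc leaves two path components, one containing $T$ and one containing~$J$. Since simplices are locally path-connected, $X$ has the same singular simplices as the space obtained by attaching the arc to the disjoint union $T\sqcup J$. That space deformation retracts onto~$Y$. Hence $Y\hookrightarrow X$ is a weak equivalence. It induces isomorphisms on $H_*$ and on $\lH_*$, and Theorem~\ref{main} applies to~$X$.

Let $b$ be an $\ell^1$-chain on $Y$ whose boundary is a finite chain. Write $b=\sum_{l\ge0}b_l$ with finite chains $b_l$ such that the tails $r_l:=\sum_{m>l}b_m$ satisfy $\|r_l\|\le2^{-l}$. Each $\partial r_l$ is a finite chain. Let $j_l$ be the inclusion of $Y$ at height~$l$, and let $P_l$ be the prism operator of $Y\times[l,l+1]$, so that $\partial P_l+P_l\partial=j_{l+1}-j_l$. Put
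\[ \hat b:=j_0b+\partial\sum_{l}P_lr_l=\sum_l\bigl(j_lb_l-P_l\partial r_l\bigr). \]
Both series converge absolutely. The $l$-th term on the right is a finite chain in $Y\times[l,l+1]$, and the diameters of these sets in $X$ tend to zero. By the Arzel\`a--Ascoli theorem, the simplices of $\hat b$ form a relatively compact set. Thus $\hat b\in\mC_*(X)$.

If $b$ is a cycle, then $\rho_X[\hat b]=[b]$, so $\rho_X$ is surjective. If a finite cycle $z$ on $Y$ bounds an $\ell^1$-chain~$b$, then $z=\partial\hat b$, so $\iota_X[z]=0$. The opposite inclusion of kernels follows from Theorem~\ref{main}.
\end{proof}

For instance, if $Y$ is a sphere, then $\iota_X$ vanishes in all positive degrees.

\subsection{Solenoids}

Let $\Gamma:=\pi_1(\Sigma)$, and let $\Omega$ be its profinite completion. This is a Cantor set on which $\Gamma$ acts freely, preserving the Haar probability measure~$\lambda$. Choose a set $V\subset\Omega$ that meets each orbit exactly once.

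Let $Z$ be a connected, locally finite simplicial complex with an epimorphism $\pi_1(Z)\to\Gamma$, and let $\hat Z$ be the associated covering. We put
\[ Z_\Omega:=(\hat Z\times\Omega)/\Gamma. \]
This is a locally compact Polish space, and $p\colon Z_\Omega\to Z$ is a bundle with fibre~$\Omega$. Since $\Omega$ is totally disconnected and the action on it is free, the map
\begin{equation}\label{leaves}
\bigsqcup_{v\in V}\hat Z\times\{v\}\longrightarrow Z_\Omega
\end{equation}
is a bijection on singular simplices, and hence a weak equivalence.

\begin{lem}\label{solenoid}
There are natural isomorphisms with twisted homology groups
\[ H_*(Z_\Omega)\cong H_*(Z;\R[\Omega]),\qquad \mH_*(Z_\Omega)\cong H_*(Z;M(\Omega)). \]
\end{lem}
\begin{proof}
The first holds on the chain level. For the second, consider the chain map
\[ \bigl(C_*(\hat Z)\otimes M(\Omega)\bigr)_\Gamma\longrightarrow\mC_*(Z_\Omega) \]
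that sends $\sigma\otimes\nu$ to the image of $\nu$ under $\omega\mapsto[\sigma,\omega]$. It is defined in the same way over every subset of~$Z$. Over a point it is an isomorphism, because all simplices in $\Omega$ are constant. By homotopy invariance it is an isomorphism on homology over the open star of any simplex. Non-empty finite intersections of open stars are open stars, so Mayer--Vietoris induction covers finite unions of open stars. Every chain on either side lies over such a finite union.
\end{proof}

The coefficient map $\R\to M(\Omega)$, $1\mapsto\lambda$, gives a version of Thurston's smearing:
\[ \tau\colon H_*(Z)\longrightarrow\mH_*(Z_\Omega). \]
By the formula in the proof, $\tau$ is natural, does not increase seminorms, and satisfies $p_*\circ\tau=\iota_Z$.

\subsection{Spaces that are not Polish}

Non-measurable sets were first used to produce a kernel of $\iota_X$ by Przewocki and Zastrow \cite{pz}, in degree zero. Here the set $V$ plays this role.

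\begin{proof}[Proof of Theorem~\ref{examples}(2)]
Let $L:=\Sigma_\Omega$, and regard $\Omega$ as a fibre of~$L$. Since $\hat\Sigma$ is contractible, \eqref{leaves} shows that $V\hookrightarrow L$ is a weak equivalence, both for the subspace topology and for the discrete topology on~$V$.

Let $L^+$ be the union of $L$ and the cone on~$\Omega$. Extend $p$ to $L^+\to\Sigma$ by a constant map on the cone, and let $X^+$ be the mapping cone of this extension. These spaces are compact and metrisable. Let $L^V\subset L^+$ be the union of $L$ and the cone on~$V$. Let $X\subset X^+$ be the union of $\Sigma$ and the cone on~$L^V$. Both carry the subspace topology.

Cover $L^V$ by the complement $U_1$ of its cone point and the complement $U_2$ of~$L$. Sliding along the cone coordinate deformation retracts $U_1$ onto $L$ and contracts~$U_2$, and $U_1\cap U_2=V\times(0,1)$. By the gluing theorem, $L^V$ is weakly contractible. The analogous cover of $X$ has intersection $L^V\times(0,1)$, so $\Sigma\hookrightarrow X$ is a weak equivalence. By Theorem~\ref{gromov}, $[\Sigma]$ has seminorm $4$ in $H_2(X)$. But the composition $L\to\Sigma\to X$ is null-homotopic, and hence
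\[ \iota_X[\Sigma]=p_*\tau[\Sigma]=0\quad\text{in }\mH_2(X). \]
This is the separable example.

For the complete example we refine the topology. Let $r,s\in[0,1]$ be the two cone coordinates, with $r=0$ on~$L$. Then $\theta:=r(1-r)s(1-s)$ is continuous on~$X^+$. Each point with $\theta(x)>0$ has a label $\omega(x)\in\Omega$, and $X$ consists of the zero set of $\theta$ and the points with label in~$V$. Give $X$ the topology of the graph of
\[ X\longrightarrow\ell^2(V),\qquad x\longmapsto\theta(x)\,e_{\omega(x)}. \]
This graph is closed in $X^+\times\ell^2(V)$: along a convergent sequence, either $\theta$ tends to zero or the labels are eventually constant. So the new topology is completely metrisable. The homotopies used above preserve the zero set of $\theta$ and do not change labels, so they remain continuous. The two intersections are still products with $(0,1)$, with $V$ now discrete. The topology of the mapping cone of $L\to\Sigma$ is unchanged. Hence the same proof applies.
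\end{proof}

\begin{rem}
The separable example is not locally path-connected. It suggests that the first main theorem of \cite{kpz} needs an additional hypothesis for such spaces: the construction of a Borel fundamental domain there applies the Lindel\"of property to sets that need not be open. We do not use that theorem.
\end{rem}

\subsection{An isomorphism that is not isometric}

We now replace cones by acyclic groups, in the spirit of Kan and Thurston \cite{kt}. Here \emph{acyclic} refers to real homology.

By the theorem of Mather and Thurston \cite{thurstonfol}, the real cohomology of the discrete group $\mathrm{Homeo}_+(S^1)$ is the polynomial ring on the Euler class. By the Gysin sequence, the group of homeomorphisms of $\R$ that commute with the unit translation $z$ is acyclic. It contains a countable acyclic subgroup $A$ with $z\in A$: the homology of a countable subgroup has countable dimension, so it dies in positive degrees in a larger countable subgroup, and we iterate this and take the union.

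Put $\bar A:=A/\langle z\rangle$. The Gysin sequence shows that $H_2(\bar A)=\R\alpha$, where $\alpha$ pairs to $1$ with the Euler class. Choosing the lifts that map $0$ into $[0,1)$ gives a normalised Euler cocycle $e$ with values in $\{0,1\}$. Hence
\begin{equation}\label{positive}
\|\alpha\|_1\ge1.
\end{equation}
In the same way, the boundary action of a hyperbolic structure on $\Sigma$ gives a normalised cocycle $c\colon\Gamma\times\Gamma\to\{0,1\}$. We orient $\Sigma$ so that $\langle c,[\Sigma]\rangle=-2$.

\begin{lem}\label{groups}
There are a countable acyclic group $D$ with a $\Gamma$-action and, for each $m\ge1$, an extension $1\to A\to G_m\to\Gamma\to1$ together with homomorphisms
\[ v_m\colon G_m\to\bar A,\qquad u_m\colon G_m\to D\rtimes\Gamma \]
that have the following properties.
\begin{enumerate}
\item The map $u_m$ lies over the identity of $\Gamma$, and its restriction $A\to D$ has a left inverse.
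\item The class $\beta_m\in H_2(G_m)\cong H_2(\Gamma)$ corresponding to $[\Sigma]$ satisfies
\[ (v_m)_*\beta_m=2m\alpha\qquad\text{and}\qquad\|(u_m)_*\beta_m\|_1\le4. \]
\end{enumerate}
\end{lem}
\begin{proof}
Let $G_m$ be the set $A\times\Gamma$ with the product
\[ (a,\gamma)(a',\gamma'):=\bigl(aa'z^{m\,c(\gamma,\gamma')},\gamma\gamma'\bigr), \]
and let $v_m(a,\gamma):=a\langle z\rangle$. As $A$ is acyclic, $H_*(G_m)\cong H_*(\Gamma)$. The group $G_m$ is the central extension of $\bar A\times\Gamma$ with cocycle $e+mc$, so the class of this cocycle vanishes on~$G_m$. Evaluating on $\beta_m$ gives $\langle e,(v_m)_*\beta_m\rangle=2m$.

Let $\mathcal B$ be the countable Boolean algebra of subsets of $\Gamma$ generated by the right translates of the level sets of all functions $c(\,\cdot\,,\gamma)$. Let $D$ be the group of functions $\Gamma\to A$ with finite image and with level sets in~$\mathcal B$. It is a countable directed union of finite powers of~$A$, hence acyclic. The group $\Gamma$ acts by $(\gamma f)(x):=f(x\gamma)$. We use the Kaloujnine--Krasner embedding
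\[ u_m(a,\gamma):=\bigl(x\mapsto a\,z^{m\,c(x,\gamma)},\ \gamma\bigr). \]
It is a homomorphism because $c(x,\gamma)+c(x\gamma,\gamma')=c(\gamma,\gamma')+c(x,\gamma\gamma')$. On $A$ it is the inclusion of the constant functions, and evaluation at $1$ is a left inverse.

Finally, $H_2(D\rtimes\Gamma)\cong H_2(\Gamma)$. So $(u_m)_*\beta_m$ is the image of $[\Sigma]$ under the splitting $\Gamma\to D\rtimes\Gamma$, and its seminorm is at most~$4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}(3)]
Choose locally finite simplicial classifying spaces $B$, $Z_m$ and $Z'$ for the countable groups $\bar A$, $G_m$ and $D\rtimes\Gamma$, and realise $u_m$ and $v_m$ by maps. Put
\[ Y:=\bigsqcup_{m\ge1}(Z_m)_\Omega,\qquad Y':=\bigsqcup_{m\ge1}Z'_\Omega. \]
The maps $u_m$ induce $u\colon Y\to Y'$, and the maps $v_m\circ p$ define $v\colon Y\to B$. Choose a proper function $\eta\colon Y\to[0,\infty)$, and let $X$ be the double mapping cylinder of
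\[ B\times[0,\infty)\xleftarrow{\ (v,\eta)\ }Y\xrightarrow{\ (u,\eta)\ }Y'\times[0,\infty). \]
The rays serve only to make both maps proper. The quotient map that defines $X$ is then closed with compact fibres. So $X$ is locally compact, Hausdorff and second countable, and hence Polish.

\emph{The map $\iota_X$ is bijective.} Since $A$ and $D$ are acyclic, the Hochschild--Serre spectral sequence gives
\[ H_*(G_m;W)\cong H_*(\Gamma;W)\cong H_*(D\rtimes\Gamma;W) \]
for every $\R\Gamma$-module~$W$, compatibly with~$u_m$. By Lemma~\ref{solenoid}, $u$ is an isomorphism on both $H_*$ and~$\mH_*$. By Mayer--Vietoris, so is $B\hookrightarrow X$. As $B$ is a CW-complex, $\iota_B$ is bijective \cite{zastrow,hansen}. Hence $\iota_X$ is bijective and $H_2(X)=\R\alpha$.

\emph{The $\ell^1$-seminorm is positive.} Let $X^\delta$ be the double mapping cylinder obtained by replacing each solenoid by the disjoint union of its leaves, as in \eqref{leaves}. It is path-connected, and $X^\delta\to X$ is a weak equivalence by the gluing theorem. On each leaf, $u$ is the map $\hat Z_m\to\hat Z'$ of aspherical complexes induced by $A\to D$, and so it has a left homotopy inverse. Composing these inverses with $v$, we can extend the identity of $B$ to a map $X^\delta\to B$. Thus \eqref{positive} holds in $X^\delta$ and, by Theorem~\ref{gromov}, in~$X$.

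\emph{The measure seminorm is zero.} As maps from $Y$ to $X$, the maps $u$ and $v$ are homotopic. Applying them to $\tau(\beta_m)$ gives
\[ 2m\cdot\iota_X(\alpha)=v_*\tau(\beta_m)=u_*\tau(\beta_m)=\tau\bigl((u_m)_*\beta_m\bigr) \]
in $\mH_2(X)$. The last class has seminorm at most~$4$. Therefore $\mh{\iota_X(\alpha)}\le2/m$ for every~$m$.
\end{proof}

\section{Applications}\label{applsec}

For the isometry of $\iota_X$, connectedness is not needed.

\begin{cor}\label{components}
Let $X$ be a Polish space such that, for every $x\in X$, the group $\pi_1(X,x)$ is thin or has an amenable normal subgroup of countable index. Then $\iota_X$ is isometric.
\end{cor}
\begin{proof}
Each path component $P$ is analytic, and its loop spaces are Polish. So Section~\ref{firststep} applies without change to the analytic simplicial set~$S(P)$. Restriction of measures to $S(P)$ is a chain map. Write $\alpha\in H_k(X)$ as a finite sum of classes $\alpha_P\in H_k(P)$. If $\mu$ represents $\iota_X(\alpha)$, then
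\[ \|\mu\|\ge\sum_P\|\mu|_{S_k(P)}\|\ge\sum_P\|\alpha_P\|_1\ge\|\alpha\|_1. \]
The opposite inequality $\mh{\iota_X(\alpha)}\le\|\alpha\|_1$ always holds.
\end{proof}

Every measure chain on a CW-complex lies in a finite subcomplex, so Corollary~\ref{components} contains the isometry in L\"oh's theorem. It also applies to all compact metric spaces with countable fundamental groups, such as the convergent arcs space of \cite{zastrow,kpz}.

The factorisation through $\rho_X$ also controls the measure classes that do not come from singular homology.

\begin{cor}
Let $X$ be a path-connected Polish space with amenable fundamental group. Then for all $k\ge1$ we have $\cH_k(X)=0$, and the seminorm on $\mH_k(X)$ vanishes.
\end{cor}
\begin{proof}
By Theorem~\ref{gromov}, $\lH_k(X)=0$. Now apply Theorem~\ref{main}.
\end{proof}

Examples are the Barratt--Milnor spheres and the infinite torus $(S^1)^{\N}$. The fundamental group of the infinite torus is not thin, so the circle cannot be omitted from Theorem~\ref{converse}.

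\section*{Appendix -- Measurability of the amenable radical}

\begin{proof}[Proof of Lemma~\ref{radical}]
The group $G/R$ is countable and has no non-trivial amenable normal subgroup. Choose loops $(\gamma_j)_{j\in\N}$ that represent all its elements. For $\gamma\in\Lambda$, let $G_\gamma\subset G$ be generated by the classes of the loops $\gamma_j*\gamma*\overline{\gamma_j}$. If $[\gamma]\in R$, then $G_\gamma\subset R$ is amenable. Conversely, the image of $G_\gamma$ in $G/R$ is the normal closure of the image of~$[\gamma]$. If $G_\gamma$ is amenable, this image is trivial. Thus $[\gamma]\in R$ if and only if $G_\gamma$ is amenable.

Let $F$ be the free group on generators $(x_j)_{j\in\N}$, and let $\mathcal A\subset2^F$ be the set of normal subgroups $P$ for which $F/P$ is amenable. This set is Borel. Indeed, normal subgroups form a closed subset of $2^F$. F\o lner's condition asks that for every finite $S\subset F$ and every $n\ge1$ there be a finite non-empty $E\subset F$ whose image $\bar E$ in $F/P$ satisfies $|S\bar E\setminus\bar E|\le|\bar E|/n$. This inequality depends on only finitely many coordinates of~$P$.

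For $w\in F$, let $w(\gamma)$ be the loop obtained by substituting $\gamma_j*\gamma*\overline{\gamma_j}$ for~$x_j$. It depends continuously on~$\gamma$. Quotients of amenable groups are amenable, so $G_\gamma$ is amenable if and only if
\[ \exists P\in\mathcal A\ \ \forall w\in F\quad \bigl(w\notin P\ \text{ or }\ w(\gamma)\text{ is null-homotopic}\bigr). \]
The set of such $\gamma$ is the projection of a countable intersection of analytic sets, and so it is analytic. The loops representing any other coset form the preimage of this set under concatenation with a fixed loop.
\end{proof}

\end{document}
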